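\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb,a4wide}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{rem}[theo]{Remark}
\newcommand{\M}{\mathcal M}
\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S}
\newcommand{\E}{\mathbb E}
\newcommand{\e}{\varepsilon}

\title{From disorder to alignment in the kinetic midpoint model,\\ with and without noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that binary alignment collisions on the sphere of~$\R^3$ turn a disordered population into an aligned one. Outside a closed nowhere dense set, every initial condition close to the uniform distribution converges to a Dirac mass or, under a small noise, to a concentrated stationary profile. The main difficulty is to follow solutions far from equilibrium without an entropy. This is done by means of an exact identity for spherical midpoints. We also solve a problem of Degond, Frouvelle and Raoul: for small noise, concentrated solutions converge exponentially fast to a stationary profile, on spheres of any dimension and on all compact symmetric spaces. On a general compact manifold, the profile drifts down the gradient of the scalar curvature, and it converges when this curvature is a Morse function.
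\end{abstract}

\section{Introduction}

A basic question about any model of collective motion is whether a population with no preferred direction ends up choosing one. Linear instability of the disordered state does not answer it, and neither does local stability of the ordered states. One has to know where solutions go in between.

We study this question for the spatially homogeneous midpoint model. Particles meet in pairs at unit rate and adopt the midpoint of their two directions, possibly with an error of size~$\e$. This is the constant-rate version of the Boltzmann equation of Bertin, Droz and Gr\'egoire~\cite{BDG}; see~\cite{CDW} for its derivation from particles. Besides spheres, the position sets of interest include projective spaces (apolar rods) and~$SO(3)$ (body attitudes).

Degond, Frouvelle and Raoul~\cite{DFR} showed that Dirac masses are locally stable when~$\e=0$. They asked whether solutions converge exponentially to a profile when~$\e>0$ is small, and left this open even on spheres~\cite[Section~5.1]{DFR}. On the circle, Carlen, Carvalho, Degond and Wennberg~\cite{CCDW} constructed nonuniform equilibria near the instability threshold, for noises with finitely many Fourier modes, after formal expansions by Ben-Naim and Krapivsky~\cite{BK}. For a related model of myxobacteria on the circle, convergence is known for special data~\cite{HKMS}, and the small-noise equilibria have been described formally~\cite{KS}. The mean-field Fokker--Planck model is fully understood~\cite{FL}, by means of a free energy that has no known analogue here.

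In Euclidean space, the mean is conserved and the noisy equation contracts the Wasserstein distance between solutions with the same mean~\cite{CT}. Perturbations of that equation by a selection term are studied in population genetics~\cite{CGP,Ra,HM}. The closest of these works to our small-noise analysis is Raoul's~\cite{Ra}, which obtains relaxation to a Gaussian, slow motion of its mean and exponential convergence. On a compact manifold the midpoint is discontinuous across the cut locus, and this contraction is lost.

We prove three results. The first, Theorem~\ref{th-sphere}, concerns directions in three-dimensional space. For zero or small noise, every solution that starts near the uniform distribution on~$\Sp^2$ aligns, except for a closed nowhere dense set of data that return to the uniform distribution. No symmetry or regularity of the data is required. The second, Theorem~\ref{th-sym}, answers the question of~\cite{DFR} on every compact symmetric space, for both kinds of noise considered there. The basin of attraction and the rate do not depend on~$\e$. The third, Theorem~\ref{th-gen}, treats arbitrary compact manifolds. There the profile moves with velocity~$-c_*\e^4\nabla S$, where~$S$ is the scalar curvature and~$c_*>0$ is explicit. For generic metrics only finitely many concentrated equilibria remain, and the stable ones lie at the local minima of~$S$.

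The main argument for the first result is an identity special to~$\Sp^2$. For an axisymmetric population, the mean of~$z|z|$ after a collision equals the mean of the height~$z$ before it. From this we obtain a large explicit region in which solutions align, and enough control of the low spherical harmonics to follow the unstable manifold of the uniform distribution into that region. For the other two results we use weighted total variation norms, in which the cut locus is harmless, and a Lyapunov--Schmidt reduction. Such reductions are known to produce the scalar curvature for small constant mean curvature spheres and their dynamics~\cite{Ye,AF}. A related effect is the curvature bias of empirical means~\cite{Pe}.

We do not classify the behavior of all solutions on~$\Sp^n$, $n\geq2$. The passage from disorder to order is proved only on~$\Sp^2$, and the noise is small throughout.

Section~\ref{s-model} introduces the model and its Euclidean version. Section~\ref{s-sphere} treats the sphere~$\Sp^2$. Section~\ref{s-noise}, which does not use Section~\ref{s-sphere}, constructs the noisy profiles and proves their stability on symmetric spaces. Section~\ref{s-gen} deals with general manifolds.

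\section{The model and preliminary results}\label{s-model}

\subsection{The model}

Let~$\M$ be a smooth compact connected Riemannian manifold without boundary, of dimension~$n\geq2$, with distance~$d$. Let~$K(\cdot,x,y)$ be a probability measure carried by the midpoints of minimal geodesics from~$x$ to~$y$, measurable and symmetric in~$(x,y)$. For signed measures~$\mu,\nu$, put
\[A_0(\mu,\nu)=\iint K(\cdot,x,y)\,d\mu(x)\,d\nu(y).\]
Let~$U_\e$ be the Markov operator that replaces~$\delta_x$ by the normalized volume of the ball~$B(x,\e)$. Following the descriptions in~\cite[Section~5.1]{DFR}, the error affects either the perceived position of the partner or, as in~\cite{BDG}, the outcome of the collision:
\[\text{(P)}\quad A_\e(\mu,\nu)=\tfrac12A_0(\mu,U_\e\nu)+\tfrac12A_0(U_\e\mu,\nu),\qquad\qquad\text{(B)}\quad A_\e(\mu,\nu)=U_\e A_0(\mu,\nu).\]
All results hold for both choices. The equation is
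\begin{equation}\label{eq}
\partial_t\rho=A_\e(\rho,\rho)-\rho .
\end{equation}
We write~$\|h\|=|h|(\M)$ for the total variation norm and~$W_2$ for the quadratic Wasserstein distance.

\subsection{Existence and uniqueness of solutions}

Since~$\|A_\e(\mu,\nu)\|\leq\|\mu\|\|\nu\|$, equation~\eqref{eq} is a quadratic differential equation in the Banach space of signed measures. Unit mass is preserved, and so is positivity, by Duhamel's formula. Every probability measure therefore generates a unique global solution, and two solutions satisfy~$\|\rho_t-\tilde\rho_t\|\leq e^t\|\rho_0-\tilde\rho_0\|$. Below, solutions always take values in probability measures.

The cut locus of a point~$x$ has zero volume, and outside it the midpoint with~$x$ is a diffeomorphism onto its image. Hence~$A_\e$ has absolutely continuous values when~$\e>0$. On absolutely continuous arguments it does not depend on the choice of~$K$, and so commutes with isometries.

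We shall use~\cite[Theorem~3.2]{DFR}: on a sphere, for~$\e=0$, there is~$\eta>0$ such that~$W_2(\rho_0,\delta_{x_0})<\eta$ implies~$W_2(\rho_t,\delta_p)\leq Ce^{-t/4}$ for some point~$p$.

\subsection{The noisy midpoint model in~$\R^n$}

Let~$\xi$ be uniform in the unit ball of~$\R^n$. Its covariance is~$\tau I$, with~$\tau=1/(n+2)$. Put~$\kappa=\frac12$ for~(P) and~$\kappa=1$ for~(B). Let~$A^\flat(\mu,\nu)$ be the law of~$\frac12(X+Y)+\kappa\xi$, for independent~$X\sim\mu$, $Y\sim\nu$ and~$\xi$, extended bilinearly. Let~$F$ be the law of
\[\kappa\sum_{j\geq0}2^{-j}\sum_{i=1}^{2^j}\xi_{j,i},\]
where the~$\xi_{j,i}$ are independent copies of~$\xi$; compare~\cite[Theorem~1]{CCDW}. Then~$A^\flat(F,F)=F$, and~$F$ is radial with covariance~$2\kappa^2\tau I$. For~$k>1$, set
\[L^\flat h=2A^\flat(F,h)-h,\qquad\|h\|_k=\int(1+|u|^k)\,d|h|(u),\qquad\omega_k=1-2^{1-\min(k,2)}.\]
Translation invariance gives~$L^\flat\nabla F=0$.

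\begin{prop}\label{p-flat}
\emph{(i)} The measure~$F$ has a positive density in the Schwartz class.

\emph{(ii)} If~$h$ has zero mass and zero mean, then~$\|e^{tL^\flat}h\|_k\leq Ce^{-\omega_kt}\|h\|_k$.

\emph{(iii)} Let~$\mu_t$ solve~$\partial_t\mu=A^\flat(\mu,\mu)-\mu$, where~$\mu_0$ is a probability measure with mean~$\bar u$ and~$\|\mu_0\|_2\leq B$. Then~$\|\mu_t\|_2\leq C_B$. For~$k<2$, we have~$\|\mu_t-F(\cdot-\bar u)\|_k\to0$ uniformly in such~$\mu_0$.
\end{prop}

\begin{proof}[Proof of Proposition~\ref{p-flat}]
(i) The series is sub-Gaussian, and for each~$m$ a long enough partial sum has a compactly supported~$C^m$ density. So~$F$ is Schwartz. The fixed point equation shows that its support is stable under addition of~$B(0,\kappa)$, hence equals~$\R^n$, and then that~$F>0$.

(ii) Let~$P=A^\flat(F,\cdot)$. For~$j\geq1$ we have~$P^j\delta_u=F_j(\cdot-2^{-j}u)$, where~$F_j$ is the convolution of~$2^nF(2\,\cdot)$ with a probability measure whose moments are bounded uniformly in~$j$. With~$k'=\min(k,2)$, Taylor's formula gives
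\[\|F_j(\cdot-a)-F_j+a\cdot\nabla F_j\|_k\leq C(|a|^{k'}+|a|^k).\]
Thus~$\|P^jh\|_k\leq C2^{-jk'}\|h\|_k$. Insert this in~$e^{tL^\flat}=e^{-t}\sum_j(2tP)^j/j!$.

(iii) The mean is conserved, and we may take~$\bar u=0$. Two independent copies of an optimal coupling give~$W_2^2(A^\flat(\mu_t,\mu_t),F)\leq\frac12W_2^2(\mu_t,F)$. Duhamel's formula and the convexity of~$W_2^2$ then give~$W_2(\mu_t,F)\leq C_Be^{-t/4}$, as in~\cite{CT}. The density of~$\xi$ has bounded variation, so~$\|A^\flat(\mu_t,\mu_t)-F\|\leq CW_2(\mu_t,F)$. By Duhamel's formula again, $\|\mu_t-F\|\leq C_Be^{-t/4}$. Interpolation with the second moment concludes.
\end{proof}

\section{From disorder to alignment on the sphere}\label{s-sphere}

In this section~$\M=\Sp^2$, and~$\sigma$ is the uniform probability measure. Densities and~$L^2$ norms refer to~$\sigma$.

\begin{theo}\label{th-sphere}
There exist~$\delta_0,\e_0>0$ with the following property. For~$0\leq\e\leq\e_0$, the set~$\mathcal U$ of probability measures with~$\|\rho_0-\sigma\|<\delta_0$ has a relatively closed, nowhere dense subset~$\mathcal N_\e$ such that:
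\begin{itemize}
\item if~$\rho_0\in\mathcal N_\e$, then~$\|\rho_t-\sigma\|=O(e^{-t/4})$;
\item if~$\rho_0\in\mathcal U\setminus\mathcal N_\e$ and~$\e=0$, then~$W_2(\rho_t,\delta_p)=O(e^{-t/4})$ for some~$p\in\Sp^2$;
\item if~$\rho_0\in\mathcal U\setminus\mathcal N_\e$ and~$\e>0$, then~$\rho_t$ converges exponentially in total variation to one of the concentrated stationary profiles~$F_p$ of Theorem~\ref{th-sym}.
\end{itemize}
Moreover, each three-parameter family~$\{\rho+(b\cdot x)\sigma:\ b\in\R^3\}$ contains at most one point of~$\mathcal N_\e$.
\end{theo}

The core of the proof is the construction of one axisymmetric solution that joins~$\sigma$ to a Dirac mass. Until Subsection~\ref{ss-proof} we take~$\e=0$, fix a unit vector~$e$, and consider solutions with a density that depends only on the height~$z=x\cdot e$. Brackets~$\langle\cdot\rangle$ denote averages under~$\rho_t$, and~$z_\pm=\max(\pm z,0)$. We set
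\[r=\langle z\rangle,\qquad w=\langle z|z|\rangle,\qquad\nu=\langle z_-^2\rangle.\]

\subsection{Estimates on axisymmetric collisions}

In this subsection~$x,y\in[-1,1]$ denote the heights of two colliding particles, and~$s=(x+y)/2$. The difference~$\varphi$ of their longitudes is uniform, and the height of their midpoint is
\[Z=\frac{x+y}{\sqrt{2\big(1+xy+\sqrt{(1-x^2)(1-y^2)}\cos\varphi\big)}}.\]
The mean of~$(\alpha+\beta\cos\varphi)^{-1}$ is~$(\alpha^2-\beta^2)^{-1/2}$, and~$(1+xy)^2-(1-x^2)(1-y^2)=(x+y)^2$. We obtain the identity
\begin{equation}\label{ident}
\E_\varphi Z^2=|s|.
\end{equation}
As~$Z$ has the sign of~$s$, it follows that
\begin{equation}\label{wnu}
\dot w=r-w,\qquad\dot\nu=\E s_--\nu,\qquad\tfrac d{dt}\langle z^2\rangle=\E|s|-\langle z^2\rangle,
\end{equation}
where~$\E$ averages over two independent heights. Jensen's inequality and~\eqref{ident} also give
\begin{equation}\label{Zb}
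\frac{|x+y|}{\sqrt{2(1+xy)}}\leq\E_\varphi|Z|\leq\sqrt{|s|}.
\end{equation}

\begin{lem}\label{l-point}
Write~$\hat x=1-x_+$ and~$\hat y=1-y_+$. Then
\[\E_\varphi Z-s\ \geq\ \tfrac15(x_+\hat y+y_+\hat x)-\tfrac14\hat x\hat y-\tfrac37(x_-^2+y_-^2).\]
\end{lem}

\begin{proof}[Proof of Lemma~\ref{l-point}]
Let~$\Delta$ be the left side minus the right side. If~$x,y\leq0$, then~$\Delta\geq|s|-\sqrt{|s|}+\frac14\geq0$.

If~$x,y\geq0$, put~$q=xy$. By~\eqref{Zb},
\[\Delta\geq(x+y)\big((2+2q)^{-1/2}-0.7\big)+0.4q.\]
This is affine in~$x+y\in[0,1+q]$ and nonnegative at the left endpoint. At the right endpoint it equals~$\sqrt{(1+q)/2}-0.7-0.3q$, which is concave in~$q$ and nonnegative at~$q=0$ and~$q=1$.

It remains to treat heights~$x$ and~$-b$ with~$x,b\in[0,1]$. The right side is then~$0.45x-0.25-\frac37b^2$. If~$b\leq x$, the left side is at least~$(x-b)(0.2+0.35xb)$ by~\eqref{Zb}, so
\[\Delta\geq b(0.35x^2-0.2)+0.25(1-x).\]
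This is affine in~$b\in[0,x]$ and nonnegative at~$b=0$. At~$b=x$ it equals~$0.35x^3-0.45x+0.25\geq0.25-0.3\sqrt{3/7}>0$. If~$b>x$, write~$x=b-2v^2$ with~$v=\sqrt{|s|}$. Then
\[\Delta\geq0.25+(1.9v^2-v)+(\tfrac37b^2-0.45b)\geq0.25-\tfrac5{38}-0.118125>0.\qedhere\]
\end{proof}

\begin{prop}\label{p-crit}
If~$r-\frac67\nu>\frac25$ at some time, then~$W_2(\rho_t,\delta_e)\to0$.
\end{prop}

\begin{proof}[Proof of Proposition~\ref{p-crit}]
Put~$u=\langle z_-\rangle$, $\theta=1-\langle z_+\rangle$ and~$\Phi=1-r+\frac67\nu=\theta+u+\frac67\nu$. Lemma~\ref{l-point} gives
\[\dot r\geq\tfrac25\theta(1-\theta)-\tfrac14\theta^2-\tfrac67\nu.\]
Since~$(x+y)_-\leq x_-\hat y+y_-\hat x$, equation~\eqref{wnu} gives~$\dot\nu\leq u\theta-\nu$. Therefore~$\dot\Phi\leq-\theta(\frac25-\frac{13}{20}\theta-\frac67u)$.

We have~$\rho_t(z<0)\leq\theta$, hence~$\nu\leq u\leq\theta$ and~$u^2\leq\nu\theta$. The last bound implies~$\frac4{21}u\leq\frac1{60}\theta+\frac47\nu$, that is, $\frac{13}{20}\theta+\frac67u\leq\frac23\Phi$. Also~$\Phi\leq3\theta$. As long as~$\Phi<\frac35$, we conclude that
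\[\dot\Phi\leq-\tfrac29\Phi\,(\tfrac35-\Phi).\]
So~$\Phi\to0$ and~$r\to1$.
\end{proof}

\subsection{Evolution of the spherical harmonics}

Expand the density in Legendre polynomials, $f=\sum_\ell(2\ell+1)a_\ell P_\ell(z)$, so that~$a_0=1$ and~$a_1=r$. Put~$a=a_2$. Let~$h$ be the part of~$f$ of degree at least~$3$, and let~$H=\|h\|_{L^2}$. Thus~$H^2=\sum_{\ell\geq3}(2\ell+1)a_\ell^2$.

\begin{lem}\label{l-harm}
The operator~$A_0$ is bounded on~$L^2\times L^2$, with norm~$1$. For an axisymmetric solution in~$L^2$ with~$r,a\geq0$, we have
\begin{gather}
\big|\dot r-\tfrac13r+\tfrac8{15}ra-\tfrac{12}{35}aa_3\big|\leq0.033H^2,\label{er}\\
-\tfrac12a+\tfrac34r^2-\tfrac{13}{28}a^2-0.04H^2\ \leq\ \dot a\ \leq\ -\tfrac12a+0.9r^2-0.3ra_3+0.046H^2,\label{ea}\\
\dot H\leq\big(-\tfrac{31}{32}+\tfrac34r+\sqrt{10a^2+H^2}\big)H+a\sqrt{13.2r^2+7.2a^2}\qquad\text{when }H>0.\label{eH}
\end{gather}
\end{lem}

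\begin{proof}[Proof of Lemma~\ref{l-harm}]
Two independent uniform points can be written~$X,Y=cM\pm\sqrt{1-c^2}N$. Here~$(M,N)$ is a uniform orthonormal pair, and~$c$ is independent of it, with density~$2c$ on~$[0,1]$. Thus
\begin{equation}\label{cond}
A_0(f,g)(M)=\E[f(X)g(Y)\mid M],
\end{equation}
which gives the~$L^2$ bound.

The kernel~$|x+y|^{-1}$ on~$\Sp^2$ acts on degree~$\ell$ as multiplication by~$(-1)^\ell/(2\ell+1)$. Using~$(2\ell+1)zP_\ell=(\ell+1)P_{\ell+1}+\ell P_{\ell-1}$, we get
\[\dot r+r=2\sum_\ell(-1)^\ell a_\ell\langle zP_\ell\rangle=\sum_{\ell\geq0}(-1)^\ell\frac{4(\ell+1)}{(2\ell+1)(2\ell+3)}\,a_\ell a_{\ell+1}.\]
The terms with~$\ell\geq3$ contribute at most~$16\cdot63^{-3/2}H^2$ in absolute value. This proves~\eqref{er}.

The distribution function of the height is~$\frac12(1+z)+G(z)$, where~$G=\frac12\sum_{\ell\geq1}a_\ell(P_{\ell+1}-P_{\ell-1})$. Integration by parts gives~$\E|s|=\frac13+\frac a3+\int_{-1}^1G(z)G(-z)\,dz$. Since~$\langle z^2\rangle=\frac13+\frac23a$, equation~\eqref{wnu} becomes
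\[\dot a=-\frac a2+\frac34\Big[r^2-\frac{a^2}3+\sum_{\ell\geq2}(-1)^\ell\frac{(a_{\ell-1}-a_{\ell+1})^2}{2\ell+1}\Big].\]
For the upper bound, drop the negative squares and expand the term~$\ell=2$. For the lower bound, drop the positive terms of the sum. In the remaining terms use~$(b-b')^2\leq2b^2+2b'^2$. The coefficients of~$H^2$ are then at most~$\frac3{28}(\frac15+\frac29)$ and~$\frac1{12}(\frac27+\frac2{11})$ respectively. This proves~\eqref{ea}.

The operators~$\mathcal Ag=\E[g(Y)|M]$ and~$\mathcal Bg=\E[c\,g(Y)|M]$ act on degree~$\ell$ by~$\alpha_\ell=\int_0^12cP_\ell\,dc$ and~$\beta_\ell=\int_0^12c^2P_\ell\,dc$. These integrals satisfy~$\alpha_\ell=\frac{3-\ell}{\ell+2}\alpha_{\ell-2}$ and~$\beta_\ell=\frac{4-\ell}{\ell+3}\beta_{\ell-2}$, so
\[(\alpha_\ell)_{\ell\geq1}=\big(\tfrac23,\tfrac14,0,-\tfrac1{24},0,\tfrac1{64},\dots\big),\qquad\beta_3=\tfrac1{12},\qquad|\beta_\ell|\leq\tfrac1{96}\quad(\ell\geq4).\]
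Let~$\pi$ be the projection on degrees at least~$3$. Then
\[\dot h=(2\mathcal A-1)h+\pi\big[30ra\,A_0(z,P_2)+25a^2A_0(P_2,P_2)+6r\,A_0(z,h)+A_0(10aP_2+h,h)\big],\]
and~$2\mathcal A-1\leq-\frac{31}{32}$ on these degrees. Formula~\eqref{cond} gives
\[A_0(z,z)=\tfrac12P_2,\qquad A_0(z,P_2)=\tfrac8{25}P_3-\tfrac4{75}P_1,\qquad A_0(P_2,P_2)=\tfrac9{28}P_4-\tfrac1{14}P_2.\]
The first two terms in the bracket therefore account for the last term of~\eqref{eH}.

Since~$X=2cM-Y$, we have~$A_0(z,h)=2z\mathcal Bh-\mathcal A(zh)$. In particular~$\pi A_0(z,P_3)=\frac5{42}P_4$. So~$\pi A_0(z,\cdot)$ has norm at most~$0.105$ on degree~$3$, and at most~$\frac1{48}+\frac1{24}$ on degrees at least~$4$. By the Cauchy--Schwarz inequality, $\|\pi A_0(z,h)\|_{L^2}\leq H/8$. Finally, $A_0(10aP_2+h,h)$ is the conditional expectation of
\[5aP_2(X)h(Y)+5ah(X)P_2(Y)+h(X)h(Y).\]
These three terms are orthogonal, and their sum has norm~$H\sqrt{10a^2+H^2}$. This proves~\eqref{eH}.
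\end{proof}

\subsection{A solution joining the uniform distribution to a Dirac mass}

\begin{prop}\label{p-het}
For~$\e=0$ there is an axisymmetric solution~$(f_t\sigma)_{t\in\R}$ such that~$f_t=1+3e^{t/3}z+O(e^{2t/3})$ uniformly as~$t\to-\infty$, and~$W_2(f_t\sigma,\delta_e)\to0$ as~$t\to+\infty$.
\end{prop}

\begin{proof}[Proof of Proposition~\ref{p-het}]
\emph{Step 1: construction.} Set~$f_t=1+\sum_{j\geq1}e^{jt/3}\phi_j$, where~$\phi_1=3z$ and
\[(\tfrac j3+1-2\mathcal A)\phi_j=\sum_{i=1}^{j-1}A_0(\phi_i,\phi_{j-i})\qquad(j\geq2).\]
Each~$\phi_j$ is a polynomial in~$z$ of degree at most~$j$, with zero mean. As~$2\mathcal A\leq\frac43$ on functions with zero mean, $\|\phi_j\|_{L^2}\leq3\sum_i\|\phi_i\|_{L^2}\|\phi_{j-i}\|_{L^2}$. These norms grow at most exponentially, by comparison with the Catalan numbers, and~$\|\phi_j\|_{L^\infty}\leq(j+1)\|\phi_j\|_{L^2}$. For very negative~$t$ the series thus converges uniformly to a positive solution. We continue it forward in time. It stays in~$L^2$ as long as its~$L^2$ norm is bounded. Computing~$\phi_2$ and~$\pi\phi_3$, we find
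\begin{equation}\label{asy}
a/r^2\to\tfrac{27}{35},\qquad H/r^3\to\tfrac{648}{175\sqrt7}<1.5\qquad(t\to-\infty).
\end{equation}

\emph{Step 2: barriers.} For~$0<r\leq0.3$, put~$\bar a(r)=0.85r^2$ and~$\bar H(r)=2.4r^3$. Extend these functions to~$[0.3,0.46]$ by linear interpolation of the values in the table below. Define
\begin{align*}
R_1&=\tfrac13r-\tfrac8{15}r\bar a-0.023\,\bar a\bar H-0.033\bar H^2,\\
R_2&=-\tfrac12\bar a+0.9r^2+0.02\,r\bar H+0.046\bar H^2,
\end{align*}
and let~$R_3$ be the right side of~\eqref{eH} at~$(r,\bar a,\bar H)$. Primes denote left derivatives in~$r$. Substitution gives:
\[\begin{array}{c|cc|ccc|cc}
r&\bar a&\bar H&R_1\geq&R_2\leq&R_3\leq&\bar a'\geq&\bar H'\geq\\\hline
0.30&0.0765&0.0648&0.087&0.044&0.053&0.51&0.64\\
0.35&0.108&0.12&0.095&0.058&0.100&0.63&1.10\\
0.40&0.147&0.22&0.099&0.075&0.188&0.78&2.00\\
0.43&0.176&0.32&0.098&0.086&0.287&0.96&3.33\\
0.46&0.212&0.49&0.090&0.101&0.476&1.20&5.66
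\end{array}\]
We claim that, on all of~$(0,0.46]$,
\begin{equation}\label{bar}
R_1>0,\qquad R_2<\bar a'R_1,\qquad R_3<\bar H'R_1.
\end{equation}
The table shows this at the five nodes. On~$(0,0.3]$, the function~$R_1/r$ decreases while~$R_2/r^2$ and~$R_3/r^3$ increase, so the first row suffices. On each linear piece, $R_1$ is concave and~$R_2,R_3$ are convex, because products of nonnegative increasing convex functions are convex. It then suffices to check the two endpoints. The left one follows from the previous row, since the slopes increase. This proves~\eqref{bar}. Note also that~$\bar H/r^2$ increases, so~$\bar H\leq\frac52r^2$.

\emph{Step 3: the solution stays between the barriers.} By~\eqref{asy}, the inequalities
\[0<r<0.46,\qquad\tfrac12r^2<a<\bar a(r),\qquad H<\bar H(r)\]
hold on a maximal interval~$(-\infty,t_1)$. On this interval, \eqref{er} and~$|a_3|\leq H/\sqrt7$ give
\[\dot r-\tfrac13r\leq-a(\tfrac8{15}r-0.13H)+0.033H^2\leq-0.19r^3+0.21r^4<0.\]
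Hence~$r(t')\geq r(t)e^{(t'-t)/3}$ for~$t'\leq t$. By~\eqref{wnu},
\begin{equation}\label{w34}
w(t)=\int_{-\infty}^te^{t'-t}r(t')\,dt'\geq\tfrac34r(t).
\end{equation}
Now~$z|z|-\frac34P_1-\frac7{24}P_3$ contains only degrees at least~$5$, and its squared norm is~$\frac15-\frac3{16}-\frac7{576}=\frac1{2880}$. So~\eqref{w34} implies
\[a_3\geq-\tfrac{24}{7\sqrt{2880}}H\geq-H/15.\]

With this bound, Lemma~\ref{l-harm} gives~$\dot r\geq R_1$. It also gives~$\dot a\leq R_2$ when~$a=\bar a$, and~$\dot H\leq R_3$ when~$H=\bar H$. By~\eqref{bar}, the time~$t_1$ is finite and neither upper barrier is reached at~$t_1$. The lower barrier is not reached either. Indeed, when~$a=r^2/2$, inequality~\eqref{ea} gives~$\dot a\geq r^2(\frac12-0.37r^2)>\frac13r^2\geq r\dot r$. Therefore~$r(t_1)=0.46$ and~$a(t_1)\leq0.212$.

\emph{Step 4: conclusion.} By~\eqref{w34}, $\nu=\frac12(\langle z^2\rangle-w)\leq\frac16+\frac13a-\frac38r$. At time~$t_1$,
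\[r-\tfrac67\nu\geq\tfrac{37}{28}r-\tfrac17-\tfrac27a>0.404,\]
and Proposition~\ref{p-crit} applies.
\end{proof}

\subsection{Proof of Theorem~\ref{th-sphere}}\label{ss-proof}

We now drop the symmetry assumption and allow~$\e\geq0$. The argument is of Lyapunov--Perron type.

\begin{proof}[Proof of Theorem~\ref{th-sphere}]
The difference~$g=\rho-\sigma$ solves~$\dot g=\mathcal Lg+A_\e(g,g)$, where~$\mathcal L=2A_\e(\sigma,\cdot)-1$. Write~$J(g)=\int x\,dg$ and~$g^\perp=g-3(J(g)\cdot x)\sigma$.

The measure~$A_0(\sigma,\delta_y)$ has density~$4(x\cdot y)_+$, so~$A_\e(\sigma,\cdot)$ maps measures to~$L^\infty$ with norm at most~$4$. It acts on degree~$\ell$ by~$\gamma_\ell\alpha_\ell$, where~$|\gamma_\ell|\leq1$ and~$\gamma_1\to1$ as~$\e\to0$. For small~$\e$, the eigenvalue of~$\mathcal L$ on degree~$1$ is therefore at least~$\frac14$. Since~$|2\alpha_\ell|\leq\frac12$ for~$\ell\geq2$, the exponential series gives~$\|e^{t\mathcal L}g^\perp\|\leq Ce^{-t/2}\|g^\perp\|$.

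Suppose that~$D_t$ has zero mass and that~$\|\dot D-\mathcal LD\|\leq C\delta\|D\|+\beta$ on~$[0,T]$. Suppose also that~$J(D_T)=0$, or that~$T=\infty$ and~$D$ is bounded. If~$\delta$ is small, then
\begin{equation}\label{LP}
\|D_t\|\leq C\big(e^{-t/4}\|D_0^\perp\|+\beta\big).
\end{equation}
To see this, we may assume~$\beta>0$. Let~$Q$ be the supremum of~$\|D_t\|/(e^{-t/4}\|D_0^\perp\|+\beta)$. Integrating~$D^\perp$ forward from~$0$ and~$J(D)$ backward from~$T$ gives~$Q\leq C+C\delta Q$.

Fix such a small~$\delta$, independent of~$\e$, and let~$\delta_0<\delta$. For~$\rho_0\in\mathcal U$, let~$T$ be the first time at which~$|J(g_t)|=\delta$. Then~$T\geq\log(\delta/\delta_0)$. Since~$\|g_t^\perp\|\leq C\delta_0+C\sup_{t'\leq t}\|g_{t'}\|^2$, a continuity argument gives~$\|g_t\|\leq C\delta$ on~$[0,T]$. Let~$\mathcal N_\e$ be the set of data for which~$T=\infty$.

For data in~$\mathcal N_\e$, estimate~\eqref{LP} with~$D=g$ and~$\beta=0$ gives convergence to~$\sigma$. Applied to the difference of two such solutions, it shows that they coincide if they have the same~$g_0^\perp$. This is the last assertion of the theorem. The measures~$(1-\theta)\rho_0+(\theta+b\cdot x)\sigma$ are probability measures for~$|b|\leq\theta\leq1$, so~$\mathcal N_\e$ has empty interior.

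Suppose that~$T<\infty$. Let~$f$ be the solution of Proposition~\ref{p-het} with axis~$e=J(g_T)/\delta$, translated in time so that~$r$ first equals~$\delta$ at time~$0$. The set~$\{f_t:t\leq t_2\}$ is relatively compact in~$L^1$ for every~$t_2$, and~$U_\e\to I$ strongly in~$L^1$. Hence
\[\beta_\e=\sup_{t\leq t_2}\|(A_\e-A_0)(f_t\sigma,f_t\sigma)\|\longrightarrow0\qquad(\e\to0).\]
Choose~$t_2>0$ with~$W_2(f_{t_2}\sigma,\delta_e)<\eta/2$, where~$\eta$ is admissible both in~\cite[Theorem~3.2]{DFR} and in Theorem~\ref{th-sym}. Apply~\eqref{LP} to~$D_t=\rho_t-f_{t-T}\sigma$ on~$[0,T]$, and then Gr\"onwall's lemma on~$[T,T+t_2]$. This gives
\[\|\rho_{T+t_2}-f_{t_2}\sigma\|\leq Ce^{t_2}\big((\delta_0/\delta)^{1/4}+\beta_\e\big).\]
For small~$\delta_0$ and~$\e_0$ we get~$W_2(\rho_{T+t_2},\delta_e)<\eta$, and the two theorems just quoted give the convergence. This last inequality is an open condition on~$\rho_0$ and excludes convergence to~$\sigma$. So~$\mathcal N_\e$ is relatively closed.
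\end{proof}

\section{The noisy midpoint model on a symmetric space}\label{s-noise}

For~$p\in\M$, let~$E_p(u)=\exp_p(\e u)$, and write~$E_p\mu$ for the image of a measure~$\mu$ on~$T_p\M$. Being radial, $F$ defines a measure on each tangent space.

\begin{theo}\label{th-sym}
Let~$\M$ be a compact symmetric space, for instance~$\Sp^n$, $\R P^n$ or~$SO(3)$. There is~$\eta>0$ such that for each~$\omega\in(0,\frac12)$ there are~$\e_0,C>0$ with the following property. For~$0<\e\leq\e_0$, equation~\eqref{eq} has a family~$(F_p)_{p\in\M}$ of stationary probability densities, equivariant under isometries, with~$\|F_p-E_pF\|\leq C\e^2$. If~$W_2(\rho_0,\delta_{x_0})<\eta$ for some~$x_0$, then there is~$p\in\M$ such that
\[\|\rho_t-F_p\|\leq C\e^{-8}e^{-\omega t}\qquad(t\geq0).\]
\end{theo}

\begin{rem}
In particular, the stationary state within distance~$\eta$ of the Dirac masses is unique up to isometry. The limiting rate~$\frac12$ is the relaxation rate of the variance in~$\R^n$.
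\end{rem}

Symmetry is used only in Subsection~\ref{ss-sym}. Until then~$\M$ is arbitrary. Constants are independent of~$p$ and of small~$\e$.

\subsection{Comparison with the Euclidean model}

For~$k>1$, put~$V_p(x)=1+(d(p,x)/\e)^k$ and~$\|h\|_{p,k}=\int V_p\,d|h|$. The norms at~$p$ and~$q$ are uniformly equivalent when~$d(p,q)=O(\e)$. By a Borel choice of minimal geodesics, every measure~$h$ on~$\M$ has a lift~$\tilde h$ on~$T_p\M$, with~$E_p\tilde h=h$ and~$\|\tilde h\|_k=\|h\|_{p,k}$.

Fix~$r_0>0$ much smaller than the convexity radius. Let~$\chi$ be a smooth cutoff equal to~$1$ on~$[0,r_0/2]$ and to~$0$ on~$[r_0,\infty)$. Define
\[\Lambda_p(x)=\chi(d(p,x))\exp_p^{-1}x,\qquad\ell_ph=\frac1\e\int\Lambda_p\,dh,\qquad G_p=E_p\big(c_\e\,\chi(\e|u|)F\big),\]
where~$c_\e$ normalizes the mass. Then~$p\mapsto G_p$ is smooth and~$\ell_pG_p=0$. For~$w\in T_p\M$, let~$D_pw$ be the derivative of~$p\mapsto G_p$ in the direction~$\e w$. Let~$L_ph=2A_\e(G_p,h)-h$.

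\begin{lem}\label{l-comp}
We have~$\|A_\e(\mu,\nu)\|_{p,k}\leq C\|\mu\|_{p,k}\|\nu\|_{p,k}$. For~$\theta\in[0,1]$ and measures~$\mu,\nu$ on~$T_p\M$,
\begin{equation}\label{cons}
\|A_\e(E_p\mu,E_p\nu)-E_pA^\flat(\mu,\nu)\|_{p,k}\leq C\e^{2\theta}\|\mu\|_{k+3\theta}\|\nu\|_{k+3\theta}.
\end{equation}
Moreover, in the norm~$\|\cdot\|_{p,k}$, the derivatives~$D_p$ and~$\e^2\nabla^2G_p$ are bounded, and
\begin{equation}\label{res}
A_\e(G_p,G_p)-G_p=O(\e^2),\qquad L_pD_p=O(\e^2),\qquad\ell_pD_p=I+O(\e^2).
\end{equation}
\end{lem}

\begin{proof}[Proof of Lemma~\ref{l-comp}]
An outcome~$z$ of a collision between~$x$ and~$y$ satisfies~$d(z,y)\leq\frac12d(x,y)+\frac32\e$. Hence
\begin{equation}\label{tri}
d(z,p)\leq\tfrac12d(x,p)+\tfrac32d(y,p)+\tfrac32\e,
\end{equation}
which gives the first bound.

It suffices to prove~\eqref{cons} for~$\mu=\delta_u$ and~$\nu=\delta_v$. Let~$R=1+|u|+|v|$. In normal coordinates at~$p$, the midpoint and exponential maps agree with the Euclidean ones up to terms of third order. Suppose that~$\e^2R^3$ is small. In the chart~$E_p$, the outcome is then the image of a density~$1+O(\e^2)$, relative to the law of~$\xi$, by a map that is~$O(\e^2R^3)$-close in~$C^1$ to~$\xi\mapsto\frac12(u+v)+\kappa\xi$. For~(P) it is the average of two such laws. By change of variables, its distance to~$A^\flat(\delta_u,\delta_v)$ in total variation is~$O(\e^2R^3)$. In all cases the weight is at most~$CR^k$ on both supports. So the left side of~\eqref{cons} is at most~$CR^k\min(1,\e^2R^3)$, which proves~\eqref{cons}.

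The density of~$G_p$ at~$x$ is~$c_\e\e^{-n}\chi(d(p,x))F(\e^{-1}\exp_p^{-1}x)$, times a smooth factor~$1+O(d(p,x)^2)$. The covariant derivative of~$\exp_p^{-1}x$ in~$p$ is~$-I+O(d(p,x)^2)$. Differentiation gives the bounds on the derivatives, and~$D_pw=-E_p(w\cdot\nabla F)+O(\e^2|w|)$. Now~\eqref{res} follows from~\eqref{cons}, $A^\flat(F,F)=F$ and~$L^\flat\nabla F=0$.
\end{proof}

Let~$X_p$ be the space of measures with zero mass and~$\ell_ph=0$. The operator~$\Pi_p=I-D_p(\ell_pD_p)^{-1}\ell_p$ is a bounded projection of the measures of zero mass onto~$X_p$. The next proof separates a bounded region from a tail controlled by a drift inequality, as in Harris's ergodic theorem.

\begin{lem}\label{l-lin}
Let~$0<\omega<\omega_k$. There is~$C_0$ such that, for every~$T>0$ and all~$\e\leq\e(T)$,
\[\|e^{TL_p}h\|_{p,k}\leq C_0e^{-\omega T}\|h\|_{p,k}\qquad(h\in X_p).\]
For small~$\e$, the operator~$\Pi_pL_p$ has a uniformly bounded inverse on~$X_p$.
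\end{lem}

\begin{proof}[Proof of Lemma~\ref{l-lin}]
Since~$2^{1-k}<1-\omega$, inequality~\eqref{tri} gives
\begin{equation}\label{drift}
2\int V_p\,dA_\e(G_p,\delta_x)\leq(1-\omega)V_p(x)+C.
\end{equation}
The semigroup~$e^{tL_p}$ is positive and multiplies mass by~$e^t$. Therefore~$\|e^{TL_p}\delta_x\|_{p,k}\leq e^{-\omega T}V_p(x)+Ce^T$. The same bound holds for~$L^\flat$. Choose~$R$ with~$Ce^T\leq e^{-\omega T}R^k$. If the lift~$u$ of~$x$ satisfies~$|u|\geq R$, then
\[\|e^{TL_p}\delta_x-E_pe^{TL^\flat}\delta_u\|_{p,k}\leq4e^{-\omega T}V_p(x).\]
If~$|u|\leq R$, this difference is at most~$C_T\e^2$, by Duhamel's formula and~\eqref{cons}. So the displayed bound holds for all~$x$ when~$\e$ is small.

For~$h\in X_p$, the lift~$\tilde h$ has zero mass, and its mean is~$O(\e^{k-1}\|h\|_{p,k})$. We remove this mean with a multiple of~$\nabla F$ and apply Proposition~\ref{p-flat}(ii). This gives the first assertion.

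Next, $L^\flat\delta_u$ has zero mean. Hence~$\ell_pL_p\delta_x\to0$ as~$\e\to0$, uniformly for bounded~$u$. In general~$|\ell_pL_p\delta_x|\leq C(1+|u|)$. Since~$k>1$, the norm of~$\ell_pL_p$ tends to zero, and so does that of~$\Pi_pL_p-L_p$. For a fixed large~$T$ and small~$\e$, the operator~$e^{T\Pi_pL_p}$ thus has norm at most~$\frac12$ on~$X_p$. The inverse of~$\Pi_pL_p$ is~$(e^{T\Pi_pL_p}-I)^{-1}\int_0^Te^{t\Pi_pL_p}dt$.
\end{proof}

\subsection{Construction of the profiles}

\begin{prop}\label{p-prof}
For small~$\e$, there are a smooth family of signed densities~$F_p=G_p+g_p$, with~$g_p\in X_p$, and a smooth vector field~$\lambda$ on~$\M$ such that
\begin{equation}\label{LS}
A_\e(F_p,F_p)-F_p=D_p\lambda(p).
\end{equation}
Both are equivariant under isometries. For every~$k>1$ and~$\e\leq\e(k)$,
\begin{equation}\label{gb}
\|g_p\|_{p,k}+\e\|\nabla g_p\|_{p,k}+|\lambda(p)|\leq C\e^2,\qquad\|(F_p)_-\|_{p,k}\leq C|\lambda(p)|.
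\end{equation}
In particular, $F_p$ is a stationary probability density whenever~$\lambda(p)=0$.
\end{prop}

\begin{proof}[Proof of Proposition~\ref{p-prof}]
Equation~\eqref{LS} holds for some~$\lambda(p)$ if and only if
\[g_p=-(\Pi_pL_p)^{-1}\Pi_p\big[A_\e(G_p,G_p)-G_p+A_\e(g_p,g_p)\big].\]
By Lemmas~\ref{l-comp} and~\ref{l-lin}, the right side is a contraction on a ball of~$X_p$ whose radius is independent of~$\e$. The fixed point and~$\lambda(p)$ are~$O(\e^2)$, and~\eqref{LS} shows that~$F_p$ has a density. Uniqueness gives equivariance, and independence of~$k$ for small~$\e$.

The linearization of the system formed by~\eqref{LS} and~$\ell_pF_p=0$, on measures~$h$ of zero mass, is
\[(h,w)\mapsto\big(L_ph+2A_\e(g_p,h)-D_pw,\ \ell_ph\big).\]
It has a uniformly bounded inverse, by Lemma~\ref{l-lin}. The implicit function theorem gives smoothness in~$p$. Let a prime denote the derivative in a direction~$\e w$, with~$|w|=1$. The linearization maps~$(g_p',\lambda')$ to
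\[\big(-L_pD_pw-2A_\e(g_p,D_pw)+D_p'\lambda,\ -\ell_p'g_p\big)=O(\e^2).\]
This proves the first part of~\eqref{gb}.

Let~$N=\{F_p<0\}$. By~\eqref{LS},
\[(F_p)_-\leq2\cdot\mathbf 1_N\,A_\e\big((F_p)_+,(F_p)_-\big)+|D_p\lambda|.\]
Since~$(F_p)_+=G_p+O(\e^2)$, we get
\[\|(F_p)_-\|_{p,k}\leq\int Q\,d(F_p)_-+C\e^2\|(F_p)_-\|_{p,k}+C|\lambda|,\qquad Q(x)=2\int_NV_p\,dA_\e(G_p,\delta_x).\]
By~\eqref{drift}, $Q\leq(1-\frac\omega2)V_p$ outside a ball~$B(p,R\e)$ with~$R$ fixed. Inside this ball, $Q\to0$ uniformly. Indeed~$G_p(N)\leq\|g_p\|\to0$ and~$F>0$, so the Lebesgue measure of~$E_p^{-1}N$ tends to zero on compact sets. We then use~\eqref{cons} and the fact that~$A^\flat(F,\delta_u)$, $|u|\leq R$, is bounded in the Schwartz class. Thus~$Q\leq(1-\frac\omega2)V_p$ everywhere, and the second part of~\eqref{gb} follows.
\end{proof}

\subsection{Attraction by the profiles}

Fix~$\omega\in(0,\frac12)$, and then~$k\in(1,2)$ with~$\omega_k>\omega$. We abbreviate~$\|\cdot\|_{p,k}$ to~$\|\cdot\|_p$.

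\begin{lem}\label{l-capt}
There is~$\eta>0$, depending only on~$\M$, with the following property. For each~$\delta>0$ there is~$T_\delta$ such that, for small~$\e$, every solution with~$W_2(\rho_0,\delta_{x_0})<\eta$ satisfies~$\|\rho_{t_0}-F_q\|_q\leq\delta$ for some~$q$, at time~$t_0=16\log(1/\e)+T_\delta$. Moreover, $\min_pW_2(\rho_t,\delta_p)\leq C\e$ for~$t\geq t_0$.
\end{lem}

\begin{proof}[Proof of Lemma~\ref{l-capt}]
We use the energy~$\mathcal E=\iint d^2\,d\rho\,d\rho$ of~\cite{DFR}. It lies between~$\min_pW_2^2(\rho,\delta_p)$ and four times this minimum. For a midpoint~$m$ of~$x$ and~$y$, let
\[\Delta=d(m,z)^2-\tfrac12d(x,z)^2-\tfrac12d(y,z)^2.\]
If~$\{x,y,z\}$ has diameter at most a small constant~$r_1$, then~$\Delta\leq-\frac18d(x,y)^2$, by uniform convexity of~$d(\cdot,z)^2$. In all cases the triangle inequality gives, as in~\cite[Lemma~3.5]{DFR},
\[\Delta\leq-\tfrac14d(x,y)^2+2d(x,y)\min\big(d(x,z),d(y,z)\big).\]
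Let~$a\geq b$ be the two largest distances from~$x,y,z$ to a point~$p$. The last product contains the shortest side of the triangle, so the last term is at most~$8ab$. If the diameter exceeds~$r_1$, then~$a>r_1/2$. Hence~$\Delta\leq-\frac18d(x,y)^2+Ca^2b$ in every case.

Choose~$p$ with~$W_2^2(\rho,\delta_p)\leq\mathcal E$, and average over independent~$x,y,z$. The noise moves either~$y$ or~$m$ by at most~$\e$. We obtain
\[\tfrac12\dot{\mathcal E}\leq-\tfrac18\mathcal E+C(\mathcal E+\e^2)^{3/2}+C\e\sqrt{\mathcal E}+C\e^2.\]
Thus~$\dot{\mathcal E}\leq-\frac18\mathcal E+C\e^2$ while~$\mathcal E$ is below a fixed constant. For small~$\eta$ this gives~$\mathcal E\leq C\e^2$ from time~$t_1=16\log(1/\e)$ on.

At a suitable point~$p$, the measure~$\rho_{t_1}$ therefore has a lift~$\mu_0$ with~$\|\mu_0\|_2\leq C$. Let~$\mu_t$ be the Euclidean solution starting from~$\mu_0$, and~$\bar u$ its mean. By Proposition~\ref{p-flat}(iii), $\|\mu_{T_\delta}-F(\cdot-\bar u)\|_k$ is as small as we wish for large~$T_\delta$. By~\eqref{cons} with~$\theta=(2-k)/3$ and Gr\"onwall's lemma, $\|\rho_{t_0}-E_p\mu_{T_\delta}\|_p\to0$ as~$\e\to0$, uniformly in the solution. Finally, let~$q=E_p(\bar u)$. The formula for the density of~$G_q$ and~\eqref{gb} give~$\|E_pF(\cdot-\bar u)-F_q\|_q\to0$.
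\end{proof}

We also need to recenter. Let~$\rho$ have mass one, with~$\|\rho-F_p\|_p$ small. Then there is a point~$q$ such that
\begin{equation}\label{rec}
\rho-F_q\in X_q,\qquad\|\rho-F_q\|_q+\e^{-1}d(p,q)\leq C_1\|\rho-F_p\|_p.
\end{equation}
Indeed, identify nearby tangent spaces by parallel transport. The map~$w\mapsto\ell_{E_p(w)}\rho$ has size at most~$\|\rho-F_p\|_p$ at~$w=0$, and its derivative is~$-I+O(\e)$ on the unit ball. So it vanishes at some~$w=O(\|\rho-F_p\|_p)$. Since~$\e\nabla F_p$ is bounded, \eqref{rec} follows.

\begin{lem}\label{l-step}
There are~$T,\delta,C>0$, with~$e^{-\omega T}\leq\frac12$, such that the following holds for small~$\e$. If~$\rho_0=F_p+h$ with~$h\in X_p$ and~$\|h\|_p\leq\delta$, then~$\|\rho_t-F_p\|_p\leq C(\|h\|_p+|\lambda(p)|)$ on~$[0,T]$. Moreover, $\rho_T=F_q+\hat h$ for some~$q$ and~$\hat h\in X_q$ with
\begin{equation}\label{step}
\|\hat h\|_q+\e^{-1}d\big(q,E_p(T\lambda(p))\big)\leq e^{-\omega T}\|h\|_p+C\e^2|\lambda(p)|.
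\end{equation}
\end{lem}

\begin{proof}[Proof of Lemma~\ref{l-step}]
Write~$\lambda=\lambda(p)$. The difference~$f=\rho-F_p$ solves
\[\dot f=L_pf+D_p\lambda+A_\e(2g_p+f,f).\]
For given~$T$ and small~$\delta,\e$, Gr\"onwall's lemma gives the first assertion. Since~$L_pD_p=O(\e^2)$, Duhamel's formula then gives
\[f_T=e^{TL_p}h+TD_p\lambda+O_T\big((\delta+\e^2)\|h\|_p+\e^2|\lambda|\big).\]
With~$\tilde p=E_p(T\lambda)$, Lemma~\ref{l-comp} and~\eqref{gb} give~$F_{\tilde p}=F_p+TD_p\lambda+O_T(\e^2|\lambda|)$. We use Lemma~\ref{l-lin} with an exponent~$\omega'\in(\omega,\omega_k)$, and then~\eqref{rec} at~$\tilde p$. The left side of~\eqref{step} is at most
\[\big(2C_1C_0e^{-\omega'T}+C_T(\delta+\e^2)\big)\|h\|_p+C_T\e^2|\lambda|.\]
Choose~$T$ large, and then~$\delta$ and~$\e$ small.
\end{proof}

Consider a solution with~$W_2(\rho_0,\delta_{x_0})<\eta$. Lemma~\ref{l-capt} and~\eqref{rec} allow us to apply Lemma~\ref{l-step} at time~$t_0$. Since~$|\lambda|\leq C\e^2$, we can iterate indefinitely. We obtain
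\begin{equation}\label{seq}
\rho_{t_0+jT}=F_{p_j}+h_j,\qquad h_j\in X_{p_j},\qquad\|h_j\|_{p_j}\leq\delta\qquad(j\geq0),
\end{equation}
where consecutive terms satisfy~\eqref{step}.

\subsection{Proof of Theorem~\ref{th-sym}}\label{ss-sym}

\begin{proof}[Proof of Theorem~\ref{th-sym}]
The geodesic symmetry at~$p$ is an isometry with differential~$-I$ at~$p$. Equivariance gives~$\lambda(p)=-\lambda(p)$, so~$\lambda\equiv0$. By Proposition~\ref{p-prof}, every~$F_p$ is a stationary probability density with~$\|F_p-E_pF\|\leq C\e^2$. In~\eqref{seq} we now have
\[\|h_j\|_{p_j}+\e^{-1}d(p_j,p_{j+1})\leq Ce^{-\omega jT}.\]
Hence~$p_j$ converges to a point~$p$, and~$\|\rho_t-F_p\|\leq Ce^{-\omega(t-t_0)}$ for all~$t\geq0$. Finally, $e^{\omega t_0}\leq C\e^{-8}$.
\end{proof}

\section{Extension to general Riemannian manifolds}\label{s-gen}

Without symmetry, the vector field~$\lambda$ need not vanish. Let~$S$ be the scalar curvature of~$\M$, and set
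\[c_*=\frac1{6(n+2)(n+4)}\quad\text{for (B)},\qquad c_*=\frac1{12(n+2)(n+4)}+\frac1{192(n+2)^2}\quad\text{for (P)}.\]
We call a probability measure \emph{concentrated} if its~$W_2$ distance to some Dirac mass is less than the constant~$\eta$ of Lemma~\ref{l-capt}. The time~$t_0=O(\log(1/\e))$ is that of~\eqref{seq}.

\begin{theo}\label{th-gen}
Let~$\M$ be a compact connected Riemannian manifold, and let~$\e>0$ be small.

\emph{(i)} If~$\rho_0$ is concentrated, there is a solution of~$\dot{\bar p}=-c_*\nabla S(\bar p)$ such that, for every~$\Theta>0$,
\[W_2\big(\rho_{t_0+t},\delta_{\bar p(\e^4t)}\big)\leq C_\Theta\,\e\qquad(0\leq t\leq\Theta\e^{-4}).\]

\emph{(ii)} Suppose that~$S$ is a Morse function. Then the concentrated stationary states are in bijection with the critical points of~$S$. Each is a profile~$F_q$, with~$q$ at distance~$O(\e)$ from the critical point. It is asymptotically stable in total variation if that point is a local minimum of~$S$, and unstable otherwise. Every solution with concentrated initial condition converges to one of these states, with~$\|\rho_t-F_q\|=O(e^{-c\e^4t})$, where~$c>0$ does not depend on~$\e$.
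\end{theo}

The hypothesis of~(ii) holds for generic metrics~\cite{MP}.

\subsection{The velocity of the profile}

\begin{prop}\label{p-vel}
The vector field~$v=\e\lambda$ satisfies~$v=-c_*\e^4\nabla S+O(\e^5)$ in~$C^1(\M)$.
\end{prop}

\begin{proof}[Proof of Proposition~\ref{p-vel}]
Applying~$\e\ell_p$ to~\eqref{LS} gives
\[(\ell_pD_p)\,v(p)=\iint\Psi\,dF_p(x)\,dF_p(y),\qquad\Psi(p,x,y,\e)=\int\Lambda_p\,dA_\e(\delta_x,\delta_y).\]
Differentiating~$\ell_pG_p=0$ gives~$\ell_pD_p=-\int\nabla_p\Lambda_p\,dG_p$. Written in normal coordinates, this is~$I+O(\e^2)$ in~$C^1(\M)$.

We expand~$\Psi$ in normal coordinates at~$p$. Let~$\Gamma_x(\zeta)$ be the quadratic Christoffel term, so that geodesics solve~$\ddot\gamma=-\Gamma_\gamma(\dot\gamma)$. It vanishes when~$x$ is a multiple of~$\zeta$. Integrating the geodesic equation gives~$\frac12[\exp_x\zeta+\exp_x(-\zeta)]=x-\frac12\Gamma_x(\zeta)$, up to terms of degree five. To the same accuracy, the midpoint of~$x$ and~$y$ and the mean of~$U_\e\delta_x$ are respectively
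\begin{equation}\label{exps}
\frac{x+y}2+\frac12\Gamma_{\frac{x+y}2}\Big(\frac{y-x}2\Big),\qquad\qquad x-\frac{\e^2}2\,\E\,\Gamma_x(\xi)-\frac{\e^4}{12}\,\E\big[\xi\,(\nabla_\xi\mathrm{Ric})(\xi,\xi)\big].
\end{equation}
The last term comes from the volume density~$1-\frac16\mathrm{Ric}(\zeta,\zeta)-\frac1{12}(\nabla_\zeta\mathrm{Ric})(\zeta,\zeta)+O(|\zeta|^4)$; see~\cite{Gr}.

It follows that every term of degree at most three in the expansion of~$\Psi$ in~$(x,y,\e)$ is linear in~$x$ or linear in~$y$. Extend these terms to~$\M\times\M$ by substituting~$\Lambda_p(x)$ and~$\Lambda_p(y)$ for the coordinates. Since~$\ell_pF_p=0$, their integrals vanish exactly. The remainder~$\Psi_4$ satisfies
\[|\Psi_4|+\e|\nabla_p\Psi_4|\leq C\big(\e+d(p,x)+d(p,y)\big)^4\]
everywhere, because~$p$ enters~$\Psi$ only through the smooth function~$\Lambda_p$. By~\eqref{gb} with~$k=4$, replacing~$F_p$ by~$G_p$ changes its integral by~$O(\e^5)$ in~$C^1(\M)$. In normal coordinates~$G_p$ does not depend on~$p$, and~$\Psi_4$ is smooth on the support of~$G_p\otimes G_p$. Hence~$v=\e^4v_4+O(\e^5)$ in~$C^1(\M)$. Here~$v_4$ is the mean of the quartic terms at~$\e=1$, with~$x,y$ independent of law~$F$.

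It remains to compute~$v_4$. The cubic part of the metric is~$b_x(\zeta,w)=-\frac16\langle(\nabla_xR)(\zeta,x)x,w\rangle$. The part~$\Gamma^{(2)}$ of~$\Gamma$ that is quadratic in the base point is given by
\[\langle\Gamma^{(2)}_x(\zeta),w\rangle=(\partial_\zeta b)_x(\zeta,w)-\tfrac12(\partial_wb)_x(\zeta,\zeta).\]
Let~$x,\zeta$ be independent and centered, with covariances~$\alpha I$ and~$\alpha'I$. By the identity~$\operatorname{div}\mathrm{Ric}=\frac12\nabla S$, the first term has mean zero and~$(\partial_wb)_x(\zeta,\zeta)$ has mean~$-\frac13\alpha\alpha'\partial_wS$. So
\[\E\,\Gamma^{(2)}_x(\zeta)=\tfrac16\alpha\alpha'\nabla S.\]
Polarizing~$\Gamma^{(2)}_x(x)=0$ shows that the part of bidegree~$(2,2)$ of the midpoint in~\eqref{exps} is~$\frac1{16}[\Gamma^{(2)}_x(y)+\Gamma^{(2)}_y(x)]$. Its other quartic terms have mean zero. Thus the midpoint of two points with covariances~$\alpha I$ and~$\alpha'I$ contributes~$\frac1{48}\alpha\alpha'\nabla S$.

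The fourth moments of~$\xi$ are~$(\delta_{ij}\delta_{kl}+\delta_{ik}\delta_{jl}+\delta_{il}\delta_{jk})/((n+2)(n+4))$. So the noise, applied to a point with covariance~$\alpha I$, contributes~$-(\frac1{12}\alpha\tau+\beta)\nabla S$, where~$\beta=1/(6(n+2)(n+4))$.

For~(B), the covariance of~$F$ is~$2\tau I$ and that of the midpoint is~$\tau I$. For~(P), the covariance of~$F$ is~$\frac12\tau I$ and that of the perceived partner is~$\frac32\tau I$; the noise then enters with weight~$\frac12$. We find respectively
\[v_4=\Big[\frac{4\tau^2}{48}-\frac{\tau^2}{12}-\beta\Big]\nabla S,\qquad v_4=\Big[\frac{\tau^2}{64}-\frac12\Big(\frac{\tau^2}{24}+\beta\Big)\Big]\nabla S.\]
In both cases~$v_4=-c_*\nabla S$.
\end{proof}

\subsection{Proof of Theorem~\ref{th-gen}}

\begin{proof}[Proof of Theorem~\ref{th-gen}]
In~\eqref{seq}, put~$e_j=\e\|h_j\|_{p_j}$. Inequality~\eqref{step} reads
\begin{equation}\label{rec2}
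e_{j+1}+d\big(p_{j+1},\exp_{p_j}(Tv(p_j))\big)\leq\tfrac12e_j+C\e^2|v(p_j)|.
\end{equation}

(i) We have~$e_j\leq C(2^{-j}\e+\e^6)$. By Proposition~\ref{p-vel}, the sequence~$(p_j)$ is an Euler scheme for the field~$-c_*\nabla S$, with step~$T\e^4$ and local errors~$O(2^{-j}\e+\e^5)$. Take~$\bar p(0)=p_0$. The discrete Gr\"onwall lemma gives~$d(p_j,\bar p(jT\e^4))\leq C_\Theta\e$ for~$jT\e^4\leq\Theta$. For~$t\in[jT,(j+1)T]$, Lemma~\ref{l-step} gives~$\int d(\cdot,p_j)\,d\rho_{t_0+t}\leq C\e$. With the last assertion of Lemma~\ref{l-capt}, this yields~$W_2(\rho_{t_0+t},\delta_{p_j})\leq C\e$, and~(i) follows.

(ii) By Proposition~\ref{p-vel}, the field~$v$ has exactly one zero near each critical point of~$S$, at distance~$O(\e)$, and no other zeros. Each zero~$q$ gives a concentrated stationary state~$F_q$.

Compose~$S$ with a diffeomorphism that is~$O(\e)$-close to the identity in~$C^3$, so as to obtain a Morse function~$S_\e$ whose critical points are these zeros. The field~$v+c_*\e^4\nabla S_\e$ vanishes at those points and is~$O(\e^5)$ in~$C^1$. By nondegeneracy,
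\[|v+c_*\e^4\nabla S_\e|\leq C\e^5|\nabla S_\e|.\]
Put~$\mu=c_*T\e^4$ and~$N_j=|\nabla S_\e(p_j)|$. For small~$\e$, Taylor's formula and~\eqref{rec2} give
\begin{gather*}
S_\e(p_{j+1})-S_\e(p_j)\leq-\tfrac34\mu N_j^2+N_je_j+Ce_j^2\leq-\tfrac12\mu N_j^2+2e_j^2/\mu,\\
e_{j+1}^2\leq\tfrac12e_j^2+C\e^4\mu^2N_j^2.
\end{gather*}
Therefore~$\mathcal H_j=S_\e(p_j)+6e_j^2/\mu$ satisfies
\begin{equation}\label{lyap}
\mathcal H_{j+1}\leq\mathcal H_j-\tfrac14\mu N_j^2-e_j^2/\mu.
\end{equation}
It follows that~$N_j$, $e_j$ and~$d(p_j,p_{j+1})$ tend to zero. As the critical points are isolated, $p_j$ converges to one of them, say~$q$. For large~$j$,
\[0\leq\mathcal H_j-S_\e(q)\leq CN_j^2+6e_j^2/\mu.\]
By~\eqref{lyap}, this difference is multiplied at each step by at most~$1-c\mu$, and it dominates~$\frac14\mu N_j^2+e_j^2/\mu$. This proves the exponential convergence to~$F_q$. A concentrated stationary state is its own limit, so it is one of the~$F_q$.

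Let~$q$ be a local minimum. If~$\rho_0$ is close to~$F_q$, then by~\eqref{rec} we can start the iteration at time~$0$, with~$d(p_0,q)$ and~$e_0$ small. Since~$\mathcal H_j\leq\mathcal H_0$ and~$d(p_j,p_{j+1})\leq C(\mu N_j+e_j)$, the quantities~$d(p_j,q)$ and~$e_j$ stay small. So~$F_q$ is asymptotically stable.

If~$q$ is not a local minimum, take~$p$ at a small distance~$s$ from~$q$, in a direction where the Hessian of~$S_\e$ is negative. Let~$\rho_0$ be the normalized positive part of~$F_p$. By~\eqref{gb} and~\eqref{rec}, the iteration starts with~$d(p_0,p)+e_0\leq C|v(p)|\leq C\mu s$. Hence
\[\mathcal H_0\leq S_\e(q)-cs^2+C\mu s^2<S_\e(q).\]
By~\eqref{lyap}, the solution converges to a different stationary state. Since~$\rho_0\to F_q$ as~$s\to0$, the state~$F_q$ is unstable.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AF} N.~D. Alikakos and A. Freire, The normalized mean curvature flow for a small bubble in a Riemannian manifold, \emph{J. Differential Geom.} 64 (2003), 247--303.
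\bibitem{BK} E. Ben-Naim and P.~L. Krapivsky, Alignment of rods and partition of integers, \emph{Phys. Rev. E} 73 (2006), 031109.
\bibitem{BDG} E. Bertin, M. Droz and G. Gr\'egoire, Boltzmann and hydrodynamic description for self-propelled particles, \emph{Phys. Rev. E} 74 (2006), 022101.
\bibitem{CGP} V. Calvez, J. Garnier and F. Patout, Asymptotic analysis of a quantitative genetics model with nonlinear integral operator, \emph{J. \'Ec. polytech. Math.} 6 (2019), 537--579.
\bibitem{CCDW} E. Carlen, M.~C. Carvalho, P. Degond and B. Wennberg, A Boltzmann model for rod alignment and schooling fish, \emph{Nonlinearity} 28 (2015); arXiv:1404.3086.
\bibitem{CDW} E. Carlen, P. Degond and B. Wennberg, Kinetic limits for pair-interaction driven master equations and biological swarm models, \emph{Math. Models Methods Appl. Sci.} 23 (2013), 1339--1376.
\bibitem{CT} J.~A. Carrillo and G. Toscani, Contractive probability metrics and asymptotic behavior of dissipative kinetic equations, \emph{Riv. Mat. Univ. Parma} 6 (2007), 75--198.
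\bibitem{DFR} P. Degond, A. Frouvelle and G. Raoul, Local stability of perfect alignment for a spatially homogeneous kinetic model, \emph{J. Stat. Phys.} 157 (2014), 84--112. Numbering as in arXiv:1403.5233.
\bibitem{FL} A. Frouvelle and J.-G. Liu, Dynamics in a kinetic model of oriented particles with phase transition, \emph{SIAM J. Math. Anal.} 44 (2012), 791--826.
\bibitem{Gr} A. Gray, The volume of a small geodesic ball of a Riemannian manifold, \emph{Michigan Math. J.} 20 (1973), 329--344.
\bibitem{HM} M. Hillairet and S. Mirrahimi, Analysis of the steady solutions of the Fisher's infinitesimal model; a Hilbertian approach, arXiv:2603.01983.
\bibitem{HKMS} S. Hittmeir, L. Kanzler, A. Manhart and C. Schmeiser, Kinetic modelling of colonies of myxobacteria, \emph{Kinet. Relat. Models} 14 (2021), 1--24.
\bibitem{KS} L. Kanzler and C. Schmeiser, Kinetic model for myxobacteria with directional diffusion, arXiv:2109.13184.
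\bibitem{MP} A.~M. Micheletti and A. Pistoia, Generic properties of critical points of the scalar curvature for a Riemannian manifold, \emph{Proc. Amer. Math. Soc.} 138 (2010), 3277--3284.
\bibitem{Pe} X. Pennec, Curvature effects on the empirical mean in Riemannian and affine manifolds, arXiv:1906.07418.
\bibitem{Ra} G. Raoul, Exponential convergence to a steady-state for a population genetics model with sexual reproduction and selection, arXiv:2104.06089.
\bibitem{Ye} R. Ye, Foliation by constant mean curvature spheres, \emph{Pacific J. Math.} 147 (1991), 381--396.
\end{thebibliography}

\end{document}
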